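\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\THH}{\mathsf{THH}}
\newcommand{\TAQ}{\mathsf{TAQ}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\ra}{\rightarrow}
\newcommand{\botimes}{\mathbin{\bar{\otimes}}}

\begin{document}
\title[Higher $\THH$ and Loday constructions of $ko$, $ku$, $\tmf$ and $\ell$]
{Higher $\THH$ and Loday constructions of $ko$, $ku$, $\tmf$ and the Adams summand}
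\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $E=ko$, $ku$, $\tmf$ at $p=2$ and for the Adams summand $E=\ell$ we determine
$\THH^{[n]}(E;H\F_p)$ for all $n\geq 2$ and $\THH^{[n],E}(H\F_p)$ for all $n\geq 1$,
as commutative $H\F_p$-algebra spectra. We then pass from spheres to other spaces.
For $ko$, $\tmf$, $H\Z$ and $H\F_p$ we calculate the homotopy ring of the Loday
construction with $H\F_p$-coefficients on every connected space of finite type, in
particular on every torus. It depends only on the mod $p$ Betti numbers. For $ku$
and $\ell$ the same formula holds for spaces without homology in degrees one and two,
and it fails for a Moore space.
\end{abstract}
\maketitle

\section{Introduction}
The Loday construction assigns to a map of commutative $S$-algebras $E\ra C$ and a
pointed space $X$ the commutative $C$-algebra $\call_X(E;C)=(E\otimes X)\wedge_E C$.
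On the $n$-sphere this is topological Hochschild homology of order $n$,
$\THH^{[n]}(E;C)$. On the $n$-torus it is $n$-fold iterated topological Hochschild
homology, which is of interest as the target of a trace map from iterated algebraic
K-theory. Spheres can be approached by iterated bar constructions, but every step
brings a spectral sequence with possible differentials and extensions. If $X$ is not
a suspension, then one also loses the coproduct that usually controls them.

The rings $\THH^{[n]}_*(E;H\F_p)$ are known for all $n$ if $E$ is $H\F_p$ or $H\Z$, by
work of Basterra and Mandell and of Dundas, Lindenstrauss and Richter, see \cite{DLR}.
Further discrete rings are treated in \cite{BLPRZ,DLR,BHLPRZ}. Halliwell, H\"oning,
Lindenstrauss, Richter and Zakharevich took up the cases $E=ko,ku,\tmf$ at $p=2$ and
$E=\ell$ at odd primes. They found the additive structure of $\THH^E_*(H\F_p)$ and of
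$\THH^{[2]}_*(E;H\F_p)$ \cite[4.6, 4.9, 4.10]{HHLRZ}. The multiplicative extensions,
which one needs in order to go on to larger $n$, remained open.

Less is known beyond spheres. Loday constructions are in general not determined by
$\Sigma X$ \cite{DT}; see \cite{LR} for cases where they are. Veen \cite{V} calculated
the torus homology of $H\F_p$ for $n\leq p$ and $p\geq5$, and Zha \cite{Z} recently did
so for all $n$ at odd primes. The preprint \cite{St} also concerns $H\F_p$. We have not
been able to consult its text, and we claim no priority for the case $E=H\F_p$ of our
results.

Our first aim is to complete the calculations of \cite{HHLRZ}. We show that in all four
cases $\THH^{[n]}(E;H\F_p)$ is formal as a commutative $H\F_p$-algebra for $n\geq2$, and
that its homotopy ring arises from the one for $n=2$ by iterating $\Tor$
(Theorem \ref{thm:spheres}). For $ko$ and $\tmf$ there are no extensions at $n=2$. For
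$\ell$, and for $ku$ at $p=2$, there are infinitely many:
\[
\THH^{[2]}_*(\ell;H\F_p)\cong \Lambda(\sigma\mu)\otimes
\bigotimes_{i\geq0}\F_p[a_i]/a_i^{p^2},\qquad |\sigma\mu|=2p^2+1,\quad |a_i|=2p^{i+1}.
\]
Theorem \ref{thm:relative} determines $\THH^{[n],E}(H\F_p)$ for all $n\geq 1$.

Our second aim is to replace $S^n$ by a connected space $X$ of finite type, with mod $p$
Betti numbers $b_n$. Theorem \ref{thm:spaces} gives an isomorphism of algebras
\begin{equation}\label{eq:intro}
\pi_*\call_X(E;H\F_p)\cong\bigotimes_{n\geq1}\THH^{[n]}_*(E;H\F_p)^{\otimes b_n}
\end{equation}
for \emph{every} such $X$ if $E$ is $ko$ or $\tmf$ at $p=2$, or $H\Z$ or $H\F_p$ at any
prime. If $b_1=0$, it comes from an equivalence of commutative $H\F_p$-algebras. For $ku$
and $\ell$ we obtain such an equivalence if $b_1=b_2=0$. Here some condition is
necessary (Example \ref{ex:moore}), but we do not find the optimal one. In particular,
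the torus homology of $ku$ and $\ell$ remains open.

Section \ref{sec:loday} collects what we need about augmented algebras. Section
\ref{sec:split} starts from the observation that the cotangent complex of $H\F_p\wedge E$
is a free module. This property is inherited by all Loday constructions, and it provides
derivations that take over the role of the missing coproduct. Section \ref{sec:appl}
contains the calculations. For spheres we extend the Postnikov arguments of \cite{DLR}.
Derivations do not see $p$-th powers, and for spaces with $b_1\neq0$ we detect these with
the Tate-valued Frobenius of \cite{NS}.

We work with commutative $S$-algebras \cite{EKMM} through their underlying
$\infty$-category \cite{HA}, so all constructions are derived. We write $k=H\F_p$.
Homology has coefficients in $\F_p$, and tensor products of vector spaces are over $\F_p$.
A space of finite type is a pointed CW complex with finitely many cells in each dimension.

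\section{Loday constructions of augmented algebras}\label{sec:loday}
Let $\cC$ be the category of augmented commutative $k$-algebras $A$ that are connective and
have $\pi_0A=\F_p$. It has zero object $k$ and coproduct $\wedge_k$, and the cofiber of
$A\ra A'$ is $k\wedge_AA'$. For a pointed space $X$ we put
\[
A\botimes X=\call^k_X(A;k),\qquad BA=A\botimes S^1=k\wedge_Ak.
\]
A map $A\botimes X\ra A'$ is a pointed map $X\ra\Map_\cC(A,A')$. Hence $\botimes$ preserves
colimits in each variable, and $B(A\botimes X)\simeq A\botimes\Sigma X$. Let $E\ra k$ be a
map of connective commutative $S$-algebras with $H_0(E)=\F_p$. Base change gives
\begin{equation}\label{eq:basechange}
\call_X(E;k)\simeq(k\wedge E)\botimes X,\qquad \call^E_X(k)\simeq(k\wedge_Ek)\botimes X,
\end{equation}
and the juggling formula \cite[3.2, 3.3]{HHLRZ} says that there is a cofiber sequence
\begin{equation}\label{eq:juggle}
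\call_X(E;k)\ra\call_X(k)\ra\call_X^E(k).
\end{equation}

We denote the cotangent complex of $A$ over $k$ by $\Omega_A$ and put
$\TAQ(A)=k\wedge_A\Omega_A$. Both are $1$-connective. The universal derivation induces a
graded derivation $d\colon\pi_*A\ra\pi_*\Omega_A$, which reduces to the Hurewicz map
$h\colon\pi_*A\ra\TAQ_*(A)$. We use the following standard facts, see \cite{Ba} and
\cite[\S\S7.3, 7.4]{HA}.
\begin{itemize}
\item[(T1)] Lifts of a map $A\ra G$ to a trivial square-zero extension $G\vee M$ correspond
to $A$-module maps $\Omega_A\ra M$. In particular, homotopy classes of maps
$A\ra k\vee\Sigma^ek$ in $\cC$ are linear forms on $\TAQ_e(A)$.
\item[(T2)] The functor $\TAQ$ preserves colimits and detects equivalences in $\cC$. In
particular $\TAQ_*(A\botimes X)\cong\tilde H_*(X)\otimes\TAQ_*(A)$, and $A\botimes(-)$ sends
mod $p$ homology equivalences to equivalences.
\item[(T3)] If $\pi_iA=0$ for $0<i<m$, then $h$ is bijective in degrees $0<i<2m$. A map that
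is bijective on $\pi_i$ for $i\leq N$ is bijective on $\TAQ_i$ for $i<N$.
\end{itemize}

\begin{defn}
A connected graded commutative $\F_p$-algebra, viewed as a differential graded algebra with
zero differential, determines an object of $\cC$. We denote it by the same symbol and call
algebras of this homotopy type \emph{formal}. A formal algebra is \emph{elementary} if it is of
finite type and is a tensor product of algebras $\Lambda(g)$ with $|g|$ odd and $\F_p[g]/g^p$
with $|g|>0$ even.
\end{defn}

A divided power algebra $\Gamma(y)$ on a class of even degree is elementary, with generators
$\gamma_{p^i}(y)$. The generators $g$ of an elementary algebra have linearly independent
images under $h$, as one sees by projecting onto the algebras $k\vee\Sigma^{|g|}k$. The
following is well known, compare \cite{BLPRZ,DLR}. We write $\sigma$ for the homology
suspension, which raises degrees by one.

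\begin{lem}\label{lem:bar}
Let $F$ be a formal algebra of finite type that is a tensor product of algebras $\Lambda(x)$
with $|x|$ odd and $\F_p[x]/x^m$ with $|x|>0$ even and $m\geq2$. Then $BF$ is the elementary
algebra $\Tor^F(\F_p,\F_p)$, and
\[
B\Lambda(x)\simeq\Gamma(\sigma x),\qquad
B(\F_p[x]/x^m)\simeq\Lambda(\sigma x)\otimes\Gamma(\varphi x),\quad|\varphi x|=m|x|+2.
\]
In particular the bar spectral sequence of $F$ collapses.
\end{lem}
\begin{proof}
Since $B$ commutes with coproducts, it suffices to treat one factor. The resolutions of $\F_p$
from \cite{Tate} are $\Lambda(x)\otimes\Gamma(\sigma x)$ with $\partial(\sigma x)=x$, and
$\F_p[x]/x^m\otimes\Lambda(\sigma x)\otimes\Gamma(\varphi x)$ with $\partial(\sigma x)=x$ and
$\partial(\varphi x)=x^{m-1}\sigma x$. They are strictly commutative differential graded
algebras and free over $F$. Applying $\F_p\otimes_F(-)$ therefore gives a model of $BF$ as a
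commutative $k$-algebra, and its differential is zero.
\end{proof}

If $T=BA$, then the pinch map of $S^1$ makes $\pi_*T$ a Hopf algebra, and the bar spectral
sequence is one of Hopf algebras \cite[Remark 4.8]{HHLRZ}. The \emph{convolution} of two maps
$T\ra F$ and $T\ra G$ is the composite $T\ra T\wedge_kT\ra F\wedge_kG$.

\section{Splittings for algebras with a free cotangent complex}\label{sec:split}

\begin{defn}
We call $A\in\cC$ \emph{parallelizable} if $\Omega_A$ is a free $A$-module, that is, a wedge of
suspensions of $A$. The \emph{constants} of $A$ form the subalgebra $K(A)=\ker d$ of $\pi_*A$.
\end{defn}

\begin{prop}\label{prop:par}
Let $E\ra k$ be as in Section \ref{sec:loday}.
\begin{enumerate}
\item[(a)] The algebra $k\wedge_Ek$ is parallelizable. If $H_*(k)$ is a free $H_*(E)$-module,
then so is $k\wedge E$.
\item[(b)] If $A$ is parallelizable, then so is $A\botimes X$ for every pointed space $X$.
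\end{enumerate}
\end{prop}
\begin{proof}
(a) The cotangent complex of $k\wedge_Ek$ is obtained by base change from the $k$-module
$\Omega_{k/E}$, so it is free. For $A=k\wedge E$ we have $\Omega_A\simeq A\wedge_E\Omega_{E/S}$.
The map $E\ra k\wedge k$ factors through the right hand copy of $k$, so
\[
(k\wedge k)\wedge_A\Omega_A\simeq(k\wedge k)\wedge_k(k\wedge_E\Omega_{E/S})
\]
is a free $k\wedge k$-module. By flatness its homotopy is
$H_*(k)\otimes_{H_*(E)}\pi_*\Omega_A$, and
\[
\Tor_1^{H_*(E)}(\F_p,\pi_*\Omega_A)\cong
\Tor_1^{H_*(k)}(\F_p,H_*(k)\otimes_{H_*(E)}\pi_*\Omega_A)=0.
\]
As $H_*(E)$ is connected and $\pi_*\Omega_A$ is bounded below, $\pi_*\Omega_A$ is free.

(b) Choose an equivalence $\Omega_A\simeq A\wedge_kV$. Let $R=A\botimes X$ and let $M$ be an
$R$-module. Every point $x\in X$ gives a $k$-algebra map $A\ra R$ and hence an $A$-module $x^*M$.
A derivation of $R$ with values in $M$ is a pointed section of the fibration over $X$ with fibers
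$\Map_A(\Omega_A,x^*M)$. The equivalence $\Map_A(\Omega_A,x^*M)\simeq\Map_k(V,M)$ is natural in
the $k$-algebra map $A\ra R$, so it trivializes this fibration. Thus
$\Map_R(\Omega_R,M)\simeq\Map_k(V\wedge X,M)$ naturally in $M$, and
$\Omega_R\simeq R\wedge_kV\wedge X$ is free.
\end{proof}

The next lemma recognizes elementary algebras. Its proof adapts the $T^1$-lifting argument of
Ran and Kawamata from deformation theory \cite{Ka}.

\begin{lem}\label{lem:recognize}
Let $A$ be parallelizable and let $F$ be an elementary algebra with the same Poincar\'e series as
$\pi_*A$. Assume that in each degree the rank of $h\colon\pi_*A\ra\TAQ_*(A)$ is at least the number
of generators of $F$. Then $A\simeq F$ in $\cC$.
\end{lem}
\begin{proof}
Let $g_1,g_2,\ldots$ be the generators of $F$. Choose $y_i\in\pi_{|g_i|}A$ and linear forms $w_i$ on
$\TAQ_{|g_i|}(A)$ with $w_i(hy_j)=\delta_{ij}$. It suffices to construct a map $A\ra F$ whose
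projection to $k\vee\Sigma^{|g_i|}k$ is $w_i$ for all $i$. Such a map is surjective on
indecomposables, hence on homotopy groups, and so it is an equivalence.

As $F$ is the limit of its finite partial tensor products, we can add one generator at a time.
Let $f\colon A\ra G$ be the map constructed so far, let $g$ be the next generator, of degree $e$, and
let $w$ be its linear form. Put $G_j=G[g]/g^{j+1}$. Since $\Omega_A$ is free, the map
$w\colon\Omega_A\ra\Sigma^ek$ lifts to $\Sigma^eG$. By (T1) this gives a lift of $f$ to
$G_1=G\vee\Sigma^eG$ with projection $w$. If $e$ is odd or $p=2$, nothing more is needed.

Otherwise let $2\leq j\leq p-1$ and assume that $f$ has been lifted to $G_{j-1}$. Consider the square
of graded commutative algebras
\[
\xymatrix{
G_j\ar[r]\ar[d]&G_{j-1}\oplus\epsilon G_{j-1}\ar[d]\\
G_{j-1}\ar[r]&G_{j-1}\oplus\epsilon G_{j-2},
}
\]
where $|\epsilon|=e$, $\epsilon^2=0$, and the horizontal maps send $g$ to $g+\epsilon$. The vertical
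maps are surjective, with kernels $g^jG$ and $\epsilon g^{j-1}G$. The top map sends $g^j$ to
$j\epsilon g^{j-1}$, and $j$ is invertible. Hence the square is a homotopy pullback. The composite
$A\ra G_{j-1}\oplus\epsilon G_{j-2}$ corresponds to a map $\Omega_A\ra\Sigma^eG_{j-2}$, which lifts to
$\Sigma^eG_{j-1}$ because $\Omega_A$ is free. So our map lifts to $G_j$.
\end{proof}

\begin{lem}\label{lem:constants}
Let $A$ be parallelizable with $\pi_*A\cong F\otimes\F_p[\mu_1,\ldots,\mu_b]$, where $F$ is elementary
and the $\mu_i$ have even degree. If the $\mu_i$ together with the generators of $F$ have linearly
independent images under $h$, then $K(A)=\F_p[\mu_1^p,\ldots,\mu_b^p]$. In particular $K(A)=\F_p$ if $A$
is parallelizable and elementary.
\end{lem}
\begin{proof}
The differentials of the generators are part of a basis of the free module $\pi_*\Omega_A$. Hence
$dz=0$ if and only if all partial derivatives of $z$ vanish. This means that all exponents in the
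monomials of $z$ are divisible by $p$.
\end{proof}

We can now prove a version of the Leray--Hirsch theorem.

\begin{prop}\label{prop:LH}
Let $R'\xrightarrow{f}R\ra R''$ be a cofiber sequence in $\cC$ with $R'$ and $R$ parallelizable. Assume
that $\TAQ_*(f)$ is injective, that $f_*$ is injective on $K(R')$, and that $K(R'')=\F_p$. Then $f_*$ is
injective, $\pi_*R\ra\pi_*R''$ is surjective, and any lift of a homogeneous basis of $\pi_*R''$ is a basis
of $\pi_*R$ over $\pi_*R'$. Moreover $K(R)=f_*K(R')$.
\end{prop}
\begin{proof}
Choose a complement of $\TAQ_*(R')$ in $\TAQ_*(R)$ and lift it to a map $N\ra\Omega_R$ from a free
$R$-module. The map $(R\wedge_{R'}\Omega_{R'})\vee N\ra\Omega_R$ of connective modules becomes an
equivalence after applying $k\wedge_R(-)$, so it is an equivalence. Thus a basis $\{e'_\beta\}$ of
$\pi_*\Omega_{R'}$ maps to part of a basis of $\pi_*\Omega_R$, and $\Omega_{R/R'}\simeq N$ is free.

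Suppose that $z\neq0$ has minimal degree in $\ker f_*$, and write $dz=\sum z_\beta e'_\beta$. From
$d(f_*z)=0$ we get $f_*z_\beta=0$ for all $\beta$. As $|z_\beta|<|z|$, all $z_\beta$ vanish. So
$z\in K(R')$, contrary to our assumption. Hence $f_*$ is injective.

Let $D_\alpha\colon\pi_*R\ra\pi_{*-e_\alpha}R$ be the coordinates of the derivation
$\pi_*R\ra\pi_*\Omega_{R/R'}$ with respect to a basis. Here $e_\alpha>0$. The $D_\alpha$ are
$\pi_*R'$-linear in the graded sense. They cover the coordinates $D''_\alpha$ of $d$ on $\pi_*R''$,
because $\Omega_{R''}\simeq k\wedge_{R'}\Omega_{R/R'}$.

Let $\{y_i\}$ be a homogeneous basis of $\pi_*R''$ containing $1$. Let $n\geq1$ and assume that the $y_i$
with $|y_i|<n$ have lifts $\tilde y_i\in\pi_*R$. These define a map $M\ra R$ from a free $R'$-module.
Applying $k\wedge_{R'}(-)$ shows that its cofiber is $n$-connective, with $n$-th homotopy group $\pi_nR''$.
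So $\pi_jM\cong\pi_jR$ for $j<n-1$, and the sequence
\[
\pi_nR\ra\pi_nR''\ra\pi_{n-1}M\ra\pi_{n-1}R
\]
is exact. We claim that the last map is injective. Suppose that $z=\sum r_i\tilde y_i\neq0$ is in its kernel,
where $r_i\in\pi_*R'$, and let $s$ be the largest degree of a $y_i$ with $r_i\neq0$. For every $\alpha$ we have
$\sum\pm r_iD_\alpha(\tilde y_i)=0$. This equation has degree less than $n-1$, so it holds in $\pi_*M$. Now
$D_\alpha(\tilde y_i)$ is a $\pi_*R'$-linear combination of the $\tilde y_j$ with $|y_j|\leq|y_i|-e_\alpha$,
and the terms where equality holds are given by $D''_\alpha(y_i)$. Comparing the coefficients of the
$\tilde y_j$ of degree $s-e_\alpha$ yields
\[
\sum_{|y_i|=s}r_i\otimes D''_\alpha(y_i)=0\qquad\text{for all }\alpha.
\]
The signs have disappeared because these $r_i$ all have the same degree. Thus $\sum_{|y_i|=s}r_i\otimes y_i$
lies in $\pi_*R'\otimes K(R'')$, which forces $s=0$. Then $z\in\ker f_*=0$, a contradiction.

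It follows that the $y_i$ of degree $n$ lift as well. Induction on $n$ proves surjectivity and the statement
about bases. Finally, if $z\in K(R)$, then $D_\alpha z=0$ for all $\alpha$, and the same comparison of
coefficients shows that $z=f_*r$ for some $r$. The map $\pi_*\Omega_{R'}\ra\pi_*\Omega_R$ is injective, so
$r\in K(R')$.
\end{proof}

\begin{thm}\label{thm:split}
Let $A$ be parallelizable, let $m\geq2$, and assume that $A\botimes S^m$ is elementary. Let $X$ be a space of
finite type with $\tilde H_i(X)=0$ for $i<m$, and put $b_n=\dim H_n(X)$. Then $A\botimes X$ is elementary, and
there is an equivalence in $\cC$
\[
A\botimes X\simeq\bigwedge_{n\geq m}(A\botimes S^n)^{\wedge b_n},
\]
where the smash products are taken over $k$.
\end{thm}
\begin{proof}
The right hand side is elementary by Lemma \ref{lem:bar}, and all Loday constructions of $A$ are parallelizable by
Proposition \ref{prop:par}.

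First let $X$ be finite and simply connected. We use induction on $\dim\tilde H_*(X)$. If this is zero, then
$A\botimes X\simeq k$ by (T2). Otherwise let $n$ be minimal with $\tilde H_n(X)\neq0$. The Hurewicz theorem modulo
finite groups of order prime to $p$ gives a map $S^n\ra X$ that is injective on homology. Let $Y$ be its mapping
cone. In the cofiber sequence
\[
A\botimes S^n\ra A\botimes X\ra A\botimes Y
\]
the outer terms are elementary, the last one by induction, so their constants are $\F_p$. By (T2) we get a short exact
sequence on $\TAQ_*$. Proposition \ref{prop:LH} shows that the Poincar\'e series of the middle term is the product of
those of the outer terms, and that the second map is surjective on homotopy groups. Therefore the rank of $h$ for the
middle term is at least the sum of the ranks for the outer terms. Lemma \ref{lem:recognize} gives
$A\botimes X\simeq(A\botimes S^n)\wedge_k(A\botimes Y)$, which completes the induction.

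If $X$ is only finite, attach $r$ two-cells to obtain a simply connected complex $X'$. Since $H_1(X)=0$, the map
$\pi_2X'\ra H_2(X',X)=\F_p^r$ is surjective. Attaching $r$ three-cells along lifts of a basis gives a mod $p$ homology
equivalence from $X$ to a finite simply connected complex, and (T2) applies.

In general the connectivity of $A\botimes X^{(s)}\ra A\botimes X$ tends to infinity with $s$, where $X^{(s)}$ is the
$s$-skeleton. Hence the hypotheses of Lemma \ref{lem:recognize} hold for $A\botimes X$ in every degree.
\end{proof}

\section{Applications}\label{sec:appl}
From now on $E$ is one of the spectra in the table below. For $ko$ and $\tmf$ we take $p=2$. At $p=2$ we let $\ell$ stand
for $ku$, so that every statement about $\ell$ includes $ku$. We abbreviate
\[
T_n(E)=\THH^{[n]}(E;k)=(k\wedge E)\botimes S^n.
\]
We recall the input from B\"okstedt \cite{Bo} and Angeltveit--Rognes \cite[\S\S5, 6]{AR}; see also
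\cite[4.5, 4.6]{HHLRZ}. The dual Steenrod algebra $H_*(k)$ is free over its subalgebra $H_*(E)$, so $k\wedge E$ is
parallelizable. We have
\[
\pi_*T_1(E)\cong\Lambda(\lambda_1,\ldots,\lambda_r)\otimes\F_p[\mu]
\]
with the following degrees.
\[
\begin{array}{c|ccccc}
E&H\F_p&H\Z&ko&\tmf&\ell\\ \hline
|\lambda_i|&\text{none}&2p-1&5,\,7&9,\,13,\,15&2p-1,\ 2p^2-1\\
|\mu|&2&2p&8&16&2p^2
\end{array}
\]
We write $u$ for the generator of $\THH_2(k)$. The map $T_1(E)\ra T_1(k)$ sends $\mu$ to a unit multiple of
$u^{|\mu|/2}$. For $\ell$ we have $\lambda_i=\sigma\bar\xi_i$ if $p$ is odd and $\lambda_i=\sigma\bar\xi_i^2$ if $p=2$.

\subsection{$\THH^{[n]}(E;H\F_p)$ for all $n$}
We begin by separating the exterior generators from $\mu$. Let $Q$ denote the Dyer--Lashof operation $Q^p$ if $p$ is odd
and $Q^4$ if $p=2$. On classes of degree $2p$ it is the $p$-th power.

\begin{lem}\label{lem:C}
There are an algebra $C\in\cC$ with $\pi_*C=\Lambda(\lambda_1,\ldots,\lambda_r)$ and a map
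\[
T_1(E)\ra C\wedge_k\F_p[\mu]/\mu^2
\]
that induces the quotient map on homotopy groups. If $E\neq\ell$, then $C$ is formal. If $E=\ell$, then $Q\lambda_1$ is a unit
multiple of $\lambda_2$, and $C$ is a commutative algebra in weight graded $k$-modules, with $\lambda_1$ of weight $1$ and
$\lambda_2$ of weight $p$. In all cases $\TAQ_i(T_1(E))=0$ for even $i<|\mu|$.
\end{lem}
\begin{proof}
Put $T=T_1(E)$. The generators of $\pi_*T$ are primitive for degree reasons.

If $E\neq\ell$, then $|\mu|$ is less than twice the lowest positive degree of $\pi_*T$. So (T3) gives the last claim, and
together with (T1) it gives for each generator $g$ a map $T\ra k\vee\Sigma^{|g|}k$ that detects $g$. We take the convolution of
these maps.

Let $E=\ell$ and put $N=|\lambda_1\lambda_2|=2p^2+2p-2$. We write $\PP$ for the free commutative $k$-algebra functor. In
$\pi_*\PP(\lambda_1)$ consider the classes $r_1,r_2,\ldots$ given by
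\[
\begin{array}{lll}
\beta Q^p\lambda_1,\ \beta Q^{p+1}\lambda_1,\ Q^{p+1}\lambda_1,&\text{of degrees }2p^2-2,\ N-2,\ N-1,&\text{if $p$ is odd},\\[1mm]
\lambda_1^2,\ Q^5\lambda_1,\ Q^6\lambda_1,\ Q^7\lambda_1,&\text{of degrees }6,\ 8,\ 9,\ 10,&\text{if }p=2.
\end{array}
\]
The ring $\pi_*\PP(\lambda_1)$ is free graded commutative on $\lambda_1$ and its admissible Dyer--Lashof monomials of excess
greater than $|\lambda_1|$ \cite[IX.2]{BMMS}. In degrees at most $N$ it therefore has the basis
\[
1,\quad\lambda_1,\quad Q\lambda_1,\quad\lambda_1Q\lambda_1,\quad\text{the }r_j,\quad\lambda_1r_1.
\]
The suspension $\sigma$ commutes with Dyer--Lashof operations \cite[5.9]{AR}. Steinberger's formula
$Q^p\bar\xi_1=\pm\bar\xi_2$ \cite[III.2]{BMMS}, combined with the Cartan formula if $p=2$, gives $Q\lambda_1=\pm\lambda_2$ in
$\pi_*T$. All $r_j$ vanish in $\pi_*T$. For $Q^5\lambda_1$ and $Q^7\lambda_1$ at $p=2$ this holds because odd operations vanish
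on the square $\bar\xi_1^2$. The others lie in trivial groups.

Let $V=\bigvee_j\Sigma^{|r_j|}k$ and let $D$ be the cofiber of the map $\PP(V)\ra\PP(\lambda_1)$ given by the $r_j$. This algebra
is weight graded, with $\lambda_1$ in weight $1$ and $V$ in weight $p$. It has a filtration with quotients
$\PP(\lambda_1)\wedge_k((\Sigma V)^{\wedge_kj})_{h\Sigma_j}$. Those with $j\geq2$ are $(4p^2-2)$-connective, and $4p^2-2>N+1$. In
degrees at most $N$ we can thus calculate $\pi_*D$ from the module cofiber of $\PP(\lambda_1)\wedge_kV\ra\PP(\lambda_1)$. In this
range the latter map is injective on homotopy groups, with image spanned by the $r_j$ and $\lambda_1r_1$. So $\pi_{\leq N}D$ has
the basis $1,\lambda_1,Q\lambda_1,\lambda_1Q\lambda_1$.

Nullhomotopies of the $r_j$ in $T$ now give a map $D\wedge_k\PP(\mu)\ra T$ that is bijective on $\pi_{\leq N}$, and hence an
equivalence on $N$-th Postnikov sections. Put $C=\tau_{\leq N}D$. The projections of $D\wedge_k\PP(\mu)$ to the $N$-truncated algebras
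$C$ and $\F_p[\mu]/\mu^2$ extend over $T$, and we take the convolution of the extensions. Finally, $\TAQ_*(D)$ is concentrated in the
degrees $2p-1$ and $|r_j|+1$. Below $2p^2$ these are $2p-1$ and $2p^2-1$, so the last claim follows from (T3).
\end{proof}

We define formal algebras
\[
\Gamma_E=\bigotimes_{i=1}^r\Gamma(\sigma\lambda_i)\quad\text{for }E\neq\ell,\qquad
\Gamma_\ell=\bigotimes_{i\geq0}\F_p[a_i]/a_i^{p^2}\quad\text{with }|a_i|=2p^{i+1}.
\]

\begin{lem}\label{lem:BC}
There is an equivalence $T_2(E)\simeq BC\wedge_k\Lambda(\sigma\mu)$ in $\cC$, and $BC\simeq\Gamma_E$.
\end{lem}
\begin{proof}
On the $E^2$-terms of the bar spectral sequences, the map from Lemma \ref{lem:C} induces the inclusion
\[
\bigotimes_i\Gamma(\sigma\lambda_i)\otimes\Lambda(\sigma\mu)\ \subset\
\bigotimes_i\Gamma(\sigma\lambda_i)\otimes\Lambda(\sigma\mu)\otimes\Gamma(\varphi\mu).
\]
The spectral sequence of $C$ collapses because it is concentrated in even degrees, and that of $\F_p[\mu]/\mu^2$ collapses by Lemma
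\ref{lem:bar}. Hence so does the one of $T_1(E)$. We compose with the Postnikov section $B(\F_p[\mu]/\mu^2)\ra\Lambda(\sigma\mu)$. The
resulting map $T_2(E)\ra BC\wedge_k\Lambda(\sigma\mu)$ preserves the bar filtration on homotopy groups and is an isomorphism on the associated
graded. This proves the first claim. For $E\neq\ell$ the second one is Lemma \ref{lem:bar}.

Let $E=\ell$. The classes $\sigma\lambda_1$ and $\sigma\lambda_2$ have weights $1$ and $p$ and degrees $2p$ and $2p^2$. Thus the weight $w$ part
of $BC$ has its homotopy in degree $2pw$. The weight graded $k$-modules with this property have discrete mapping spaces, and they form a symmetric
monoidal category equivalent to that of the corresponding complexes with zero differential. So $BC$ is formal, and it remains to determine the ring
$H=\pi_*BC$.

By the first claim $H$ is a quotient Hopf algebra of $\pi_*T_2(\ell)$. It is therefore cocommutative, as the pinch map of $S^2$ is. Its dual $H^*$
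is commutative and its associated graded is polynomial, so $H^*=\F_p[x,y]$ with $x$ and $y$ of weights $1$ and $p$. The Postnikov section
$C\ra\Lambda(\lambda_1)$ induces a surjection of Hopf algebras $H\ra\Gamma(\sigma\lambda_1)$, which is dual to the inclusion of $\F_p[x]$. Its Hopf
kernel $H'$ is dual to $H^*/(x)$, where $y$ is primitive. Thus $H'$ is a divided power algebra $\Gamma(c)$ on a class $c$ of weight $p$. In a divided
power algebra all $p$-th powers of positive degree vanish. Hence the sub Hopf algebra of $p$-th powers of $H$ lies in $H'$, and $a^{p^2}=0$ for all
$a\in H$ of positive degree.

Choose $a_i\in H$ of weight $p^i$ with $\langle a_i,x^{p^i}\rangle=1$, where $x$ is scaled so that $a_0=\sigma\lambda_1$. Then
\[
a_0^p=Q\sigma\lambda_1=\pm\sigma Q\lambda_1=\pm\sigma\lambda_2\neq0.
\]
The Verschiebung $v$ of $H$, which is dual to the Frobenius of $H^*$, is multiplicative, and $v^i(a_i)=a_0$. So $v^i(a_i^p)=a_0^p$, and $a_i^p$ is a
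non-zero element of $H'$ of weight $p^{i+1}$. It must be a unit multiple of $\gamma_{p^i}(c)$. Thus the $a_i^p$ generate $H'$, and the images of the
$a_i$ generate $\F_p\otimes_{H'}H=\Gamma(\sigma\lambda_1)$. We obtain a surjection $\Gamma_\ell\ra H$. With respect to the weight both sides have the
Poincar\'e series $(1-t)^{-1}(1-t^p)^{-1}$, so it is an isomorphism.
\end{proof}

\begin{thm}\label{thm:spheres}
For every $n\geq2$ the commutative $H\F_p$-algebra $\THH^{[n]}(E;H\F_p)$ is formal, and there are isomorphisms of algebras
\begin{align*}
\THH^{[2]}_*(E;H\F_p)&\cong\Gamma_E\otimes\Lambda(\sigma\mu),\\
\THH^{[n+1]}_*(E;H\F_p)&\cong\Tor^{\THH^{[n]}_*(E;H\F_p)}(\F_p,\F_p).
\end{align*}
It is elementary for $n\geq2$ if $E\neq\ell$, and for $n\geq3$ if $E=\ell$.
\end{thm}
\begin{proof}
Lemma \ref{lem:BC} identifies $T_2(E)$, and we apply Lemma \ref{lem:bar} repeatedly to $T_{n+1}(E)\simeq BT_n(E)$.
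\end{proof}

\begin{rem}
For $H\F_p$ and $H\Z$ we recover \cite{DLR}. For $ko$ we see that all squares of positive degree in $\THH^{[2]}_*(ko;H\F_2)$ vanish, which answers the
question raised after \cite[Theorem 4.9]{HHLRZ}. For $ku$ and $\ell$ the additive isomorphisms of \cite[Proposition 4.10]{HHLRZ} cannot be made
multiplicative, and this matters at the next step:
\[
\THH^{[3]}_*(\ell;H\F_p)\cong\Gamma(\sigma^2\mu)\otimes\bigotimes_{i\geq0}\Lambda(\sigma a_i)\otimes\Gamma(\varphi a_i),
\qquad|\varphi a_i|=2p^{i+3}+2.
\]
\end{rem}

\subsection{$\THH^{[n],E}(H\F_p)$ for all $n$}

\begin{thm}\label{thm:relative}
Let $E\neq H\F_p$. There are the following equivalences in $\cC$.
\begin{enumerate}
\item[(a)] $\THH^E(k)\simeq\tau_{<|\mu|}\THH(k)\wedge_k\Gamma_E$. In particular, as algebras,
\[
\THH^E_*(H\F_p)\cong\F_p[u]/u^{|\mu|/2}\otimes\Gamma_E.
\]
\item[(b)] $\THH^{[n],E}(k)\simeq\THH^{[n]}(k)\wedge_k\THH^{[n+1]}(E;k)$ for $n\geq2$.
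\item[(c)] $\call^E_X(k)\simeq\bigwedge_{n\geq2}\THH^{[n],E}(k)^{\wedge b_n}$ for every connected space $X$ of finite type with $b_1=0$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The Postnikov layers of $P=\tau_{<|\mu|}\THH(k)$ lie in even degrees below $|\mu|$, and $\TAQ_*(T_1(E))$ vanishes in these degrees by Lemma \ref{lem:C}.
By induction along the Postnikov tower, every map $T_1(E)\ra P$ in $\cC$ is null. By \eqref{eq:juggle} the map $\THH(k)\ra P$ therefore extends over
$\THH^E(k)$. The same cofiber sequence gives a second map
\[
\THH^E(k)\ra BT_1(E)\ra BC\simeq\Gamma_E.
\]
As in \cite[Theorem 4.6]{HHLRZ}, the K\"unneth spectral sequence for $\THH^E(k)$ has the $E^2$-term $\F_p[u]/u^{|\mu|/2}\otimes\bigotimes_i\Gamma(\sigma\lambda_i)$,
and it collapses because this is even. It surjects onto the bar spectral sequence of $C$, so the second map is surjective on homotopy groups. By
\eqref{eq:basechange} we can form the convolution $\THH^E(k)\ra P\wedge_k\Gamma_E$. It sends $u$ to $u\otimes1$ and it is surjective modulo $u$. Hence it is
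surjective on homotopy groups, and the Poincar\'e series agree.

(b) We have $T_2(k)\simeq k\vee\Sigma^3k$ and $\TAQ_3(T_2(E))\cong\TAQ_2(T_1(E))=0$. By (T1) the map $T_2(E)\ra T_2(k)$ is null, so its cofiber is
$T_2(k)\wedge_kT_3(E)$. Now apply $B^{n-2}$.

(c) The algebra $k\wedge_Ek$ is parallelizable, and $(k\wedge_Ek)\botimes S^2$ is elementary by (b) and Theorem \ref{thm:spheres}. So Theorem \ref{thm:split} applies.
\end{proof}

\subsection{Detecting the polynomial classes}
For spaces with $b_1\neq0$ we need to know that the copies of $u$ that come from circles in $X$ remain algebraically independent.

\begin{prop}\label{prop:tate}
Let $W$ be a wedge of $b$ circles and let $W\ra X$ be a pointed map that is injective on $H_1$. Then
$\F_p[u_1,\ldots,u_b]=\pi_*\call_W(k)\ra\pi_*\call_X(k)$ is injective.
\end{prop}
\begin{proof}
Suitable classes in $H^1(X)$ define a map $X\ra(BC_p)^b$ that takes the $i$-th circle to a generator of the $i$-th factor. So we may assume that $X=(BC_p)^b$.

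Let $R$ be a connective commutative $k$-algebra with trivial $C_p$-action. Its Tate construction is $R^{tC_p}=F({BC_p}_+,R)[t^{-1}]$, where $t$ generates
$H^2(BC_p)$. The group $BC_p$ acts on itself by translation. Hence it acts on $R^{tC_p}$ by maps of commutative $S$-algebras, naturally in $R$. Let
$\phi_R\colon R\ra R^{tC_p}$ be the Tate-valued Frobenius \cite[\S IV.1]{NS}. This is a natural map of commutative $S$-algebras, though not of $k$-algebras.
The family of its translates is adjoint to a natural map of commutative $S$-algebras
\[
\Phi_R\colon R\otimes BC_p\ra R^{tC_p}
\]
that extends $\phi_R$. We need two properties of these maps.

First, the restriction of the $BC_p$-action along the homomorphism $S^1/C_p\ra BC_p$ is the residual circle action on $k^{tC_p}$. The corresponding restriction of
$\Phi_k$ to $\THH(k)$ is thus the equivariant extension of $\phi_k$. By \cite[\S IV.2]{NS} this is the composite $\THH(k)\ra\THH(k)^{tC_p}\ra k^{tC_p}$ of the
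cyclotomic Frobenius and the map induced by the augmentation. The cyclotomic Frobenius sends $u$ to a unit \cite[IV.4.13]{NS}. So $\Phi_k(u)=ct^{-1}$ with
$c\in\F_p^\times$.

Second, let $F^s\subset\pi_*R^{tC_p}$ be the image of $\pi_*(\tau_{\geq s}R)^{tC_p}$. This is a filtration by $\pi_*k^{tC_p}$-modules. As $R$ is a $k$-module with
trivial action, $F^s/F^{s+1}\cong\hat H^*(C_p;\pi_sR)$. For $z\in\pi_{2e}R$ we have
\begin{equation}\label{eq:leading}
\phi_R(z)\in F^{2pe},\qquad\phi_R(z)\equiv(\text{unit})\cdot z^p\,t^{(p-1)e}\pmod{F^{2pe+1}}.
\end{equation}
Indeed, $\phi_R(z)$ is the image of the Tate diagonal of $S^{2e}$ under the equivariant map $(S^{2e})^{\wedge p}\ra R^{\wedge p}\ra R$. This map lifts to
$\tau_{\geq2pe}R$ and represents $z^p$. Under the Thom isomorphism the diagonal gives the Euler class of $e$ copies of the reduced complex regular representation,
which is a unit multiple of $t^{(p-1)e}$.

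We now use induction on $b$, the case $b=0$ being trivial. Let $R=k\otimes(BC_p)^b$, so that $k\otimes(BC_p)^{b+1}=R\otimes BC_p$. Let
$f=\sum_jf_j(u_1,\ldots,u_b)u_{b+1}^j$ be a non-zero homogeneous polynomial of degree $2e$. By naturality
\[
\Phi_R(f)=\sum_j\phi_R(f_j)\,c^jt^{-j}.
\]
If $f_j\neq0$, then $f_j^p\neq0$ in $\pi_*R$ by induction, and \eqref{eq:leading} shows that the $j$-th summand has filtration exactly $2p(e-j)$. These numbers are
distinct, so $\Phi_R(f)\neq0$.
\end{proof}

\subsection{Connected spaces and torus homology}

\begin{thm}\label{thm:spaces}
Let $X$ be a connected space of finite type and let $b_n=\dim H_n(X;\F_p)$.
\begin{enumerate}
\item[(a)] Assume that $b_1=0$, and if $E$ is $ku$ or $\ell$ assume also that $b_2=0$. Then there is an equivalence of augmented commutative $H\F_p$-algebras
\[
\call_X(E;H\F_p)\simeq\bigwedge_{n\geq2}\THH^{[n]}(E;H\F_p)^{\wedge b_n},
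\]
where the smash products are taken over $H\F_p$.
\item[(b)] If $E$ is $H\F_p$, $H\Z$, $ko$ or $\tmf$, then without any further assumption on $X$ there is an isomorphism of graded $\F_p$-algebras
\[
\pi_*\call_X(E;H\F_p)\cong\bigotimes_{n\geq1}\THH^{[n]}_*(E;H\F_p)^{\otimes b_n}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) follows from Theorems \ref{thm:split} and \ref{thm:spheres}, because $k\wedge E$ is parallelizable.

For (b) choose a wedge $W$ of $b=b_1$ circles and a map $W\ra X$ that is bijective on $H_1$. Let $Y$ be its mapping cone, and let $R'\ra R\ra R''$ be the cofiber
sequence
\[
\call_W(E;k)\ra\call_X(E;k)\ra\call_Y(E;k).
\]
We check the hypotheses of Proposition \ref{prop:LH}. All terms are parallelizable, and the first map is injective on $\TAQ_*$ by (T2). Part (a) applies to $Y$, so
$R''$ is elementary and $K(R'')=\F_p$. We have $\pi_*R'=(\pi_*T_1(E))^{\otimes b}$, and by (T3) its generators have linearly independent images under $h$. Lemma
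\ref{lem:constants} gives $K(R')=\F_p[\mu_1^p,\ldots,\mu_b^p]$. The composite $R'\ra R\ra\call_X(k)$ sends $\mu_i$ to a unit multiple of $u_i^{|\mu|/2}$, so it is
injective on $K(R')$ by Proposition \ref{prop:tate}.

Proposition \ref{prop:LH} now shows that every generator $g$ of $\pi_*R''$ has a lift $\tilde g\in\pi_*R$, and that $K(R)=\F_p[\mu_1^p,\ldots,\mu_b^p]$. If both $p$ and
$|g|$ are odd, then $\tilde g^2=0$. Otherwise $\tilde g^p\in K(R)$, so $\tilde g^p=f^p$ for a polynomial $f$ in the $\mu_i$ of degree $|g|$. Replacing $\tilde g$ by
the lift $\tilde g-f$ we achieve $\tilde g^p=0$. Hence the lifts define a map of algebras $\pi_*R'\otimes\pi_*R''\ra\pi_*R$. It is bijective by the statement about bases
in Proposition \ref{prop:LH}. As $H_n(Y)\cong H_n(X)$ for $n\geq2$, the claim follows from (a).
\end{proof}

\begin{ex}
Let $E$ be $ko$ or $\tmf$ at $p=2$, or $H\Z$ or $H\F_p$ at any prime. For all $n\geq 1$ we obtain
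\[
\pi_*\call_{(S^1)^n}(E;H\F_p)\cong\bigotimes_{j=1}^n\THH^{[j]}_*(E;H\F_p)^{\otimes\binom nj},
\]
and Theorem \ref{thm:spheres} and Lemma \ref{lem:bar} give the factors explicitly. For $E=H\F_p$ and $p$ odd this is the main theorem of \cite{Z}.
\end{ex}

\begin{ex}\label{ex:moore}
Formula \eqref{eq:intro} fails, even additively, for $ku$ and $\ell$ on the Moore space $M=S^2\cup_pe^3$. The degree $p$ map of $S^2$ induces the $p$-th convolution power of
the identity on $\pi_*T_2(\ell)$. Up to degree $2p^2$ this Hopf algebra agrees with $H$ from the proof of Lemma \ref{lem:BC}, where the $p$-th convolution power is the
composite of Verschiebung and Frobenius. So $a_1$ is sent to $a_0^p\neq0$, and $a_0^p$ dies in the cofiber $\call_M(\ell;k)$. The cofiber of $T_2(\ell)\ra\call_M(\ell;k)$ is
$T_3(\ell)$, so the Postnikov filtration of $T_2(\ell)$ gives a spectral sequence
\[
\pi_*T_2(\ell)\otimes\pi_*T_3(\ell)\Rightarrow\pi_*\call_M(\ell;k).
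\]
The class $a_0^p\otimes1$ must be hit by a differential. Hence $\pi_*\call_M(\ell;k)$ is strictly smaller than $\pi_*\call_{S^2\vee S^3}(\ell;k)$.
\end{ex}

\begin{rem}
We do not know whether \eqref{eq:intro} holds for $ku$ and $\ell$ whenever $H_1(X;\Z)$ and $H_2(X;\Z)$ have no $p$-torsion. The classes $\lambda_2=\pm Q\lambda_1$ and $a_i^p$ are
constants, so derivations do not detect them. They are also nilpotent, so the proof of Proposition \ref{prop:tate} does not apply to them.
\end{rem}

\end{document}
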